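# Sharp height bounds for isogenous $j$-invariants

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $E_1,E_2$ be elliptic curves over $\overline{\mathbb Q}$ linked by an isogeny of degree $N\ge2$. Let $j_1,j_2$ be their invariants and $h_i=h(j_i)$ the absolute logarithmic Weil heights. Put
$$\psi(N)=N\prod_{p\mid N}\Big(1+\frac1p\Big),\qquad \lambda_N=\sum_{p^n\| N}\frac{p^n-1}{p^{n-1}(p^2-1)}\log p .$$

### Previous results

The main theorem of Pazuki [P] states that
$$|h_1-h_2|\le 12\log N+9.204,\tag{P1}$$
$$h_1-h_2\le 6\log N+6\log(1+h_1)+10.68.\tag{P2}$$
For bounded $h_2$, these give $h_1\le 6\log N+6\log\log N+O(1)$. To my knowledge they remain the best bounds for individual pairs. (The literature is quoted from memory.)

Later progress concerns averages over all cyclic $N$-isogenies from one curve, and the logarithm $h(\Phi_N)$ of the largest absolute value of a coefficient of the modular polynomial. Building on Cohen [C], Autissier [A] and Breuer–Pazuki [BP], Breuer, Gijón Gómez and Pazuki [BGP] proved
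$$h(\Phi_N)\le6\psi(N)(\log N-2\lambda_N+9.5387).$$
They also bounded the *average* of $h_1-h_2$ by $6\log N-12\lambda_N+O(1)$, with an explicit constant. For primes $p$, Bröker and Sutherland [BS] have $h(\Phi_p)\le6p\log p+18p$.

### New results

Write the Eisenstein series of weight 4 and the discriminant as
$$A(q)=1+240q+2160q^2+6720q^3+17520q^4+30240q^5+\cdots,$$
$$B(q)=q-24q^2+252q^3-1472q^4+4830q^5-\cdots,$$
so that $j=A^3/B$. Let $q_0=-0.003624\ldots$ be the solution of $j=-1$ in $[-\frac1{200},\frac1{200}]$, and put
$$c_N=3\log\frac{A(q_0^N)}{A(q_0)}.$$

The first theorem improves both (P1) and (P2) with no further hypothesis. Part (a) is best possible in every degree.

**Theorem 1.**

**(a)** We have
$$|h_1-h_2|\le12\log N+c_N .$$
For every $N\ge2$, the right side equals the supremum of the left side over all $N$-isogenous pairs. Moreover $5.533<c_N\le c_2$ and $5.5427<c_2<5.543$. Thus the coefficient $12$ in (P1) is optimal, and the optimal replacement for $9.204$ is $c_2$.

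**(b)** We have
$$h_1-h_2\le6\log N+6\log(1+h_1)-4.15 .$$

The next two theorems change the shape of the bounds. Theorem 2 replaces the larger height in (P2) by the smaller one, which removes the term $6\log\log N$ for individual pairs.

**Theorem 2.** Suppose the isogeny is cyclic, and let $h_{\min}=\min(h_1,h_2)$. Then
$$|h_1-h_2|\le6\log N+6\log(1+h_{\min})+49,$$
except possibly for pairs satisfying both
$$1+h_{\min}<\tfrac1{200}\log N\quad\text{and}\quad[\mathbb Q(j_1,j_2):\mathbb Q]<\psi(N)^2(2+\log N).$$

By Northcott's theorem there are only finitely many such pairs for each $N$. I do not know whether any of them violates the inequality.

**Theorem 3.** Suppose the isogeny is cyclic, and let $m=[\mathbb Q(j_1,j_2):\mathbb Q(j_2)]$. Then, without exception,
$$h_1-h_2\le6\log N+6\log\frac{\psi(N)}m+19.3 .$$

The proof of Theorem 3 also lowers the constant $9.5387$ of [BGP].

**Corollary 4.** For all $N\ge2$, $\ h(\Phi_N)\le6\psi(N)\big(\log N-2\lambda_N+\frac{10}3\big)$.

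Finally, Theorems 1(b) and 2 are attained up to an absolute additive constant. In particular, the coefficient $6$ of their height term cannot be lowered.

**Proposition 5.** For every prime $p$ there are infinitely many $p$-isogenous pairs with $h_1\le18p$ and $h_1-h_2\ge12\log p-3$.

## 2. Standard facts

For $\tau$ in the upper half plane, put $y=\operatorname{Im}\tau$, $q=e^{2\pi i\tau}$, $\Delta(\tau)=B(q)$, and
$$M(\tau)=\max(|A(q)|^3,|B(q)|).$$
The functions
$$L=\log^+|j|,\qquad W=\log(y^6|\Delta|),\qquad G=L+W=\log(y^6M)$$
are continuous and $SL_2(\mathbb Z)$-invariant. Call $\tau$ *reduced* if $|\tau|\ge1$ and $|\operatorname{Re}\tau|\le\frac12$. In that case $y\ge\sqrt3/2$, and every nonzero element of $\mathbb Z+\mathbb Z\tau$ has modulus at least $1$.

**Heights.** Passing to the dual if necessary, write the isogeny as $\varphi:E_2\to E_1$. Take a number field $K$ over which everything is defined and both curves have good or split multiplicative reduction everywhere. Write $\langle\cdot\rangle$ for the average over the embeddings $K\to\mathbb C$. At each embedding, let $\tau_i$ be a reduced parameter of $E_i$, and let $y_i=\operatorname{Im}\tau_i$.

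At a finite place $v$, write $\varphi^*\omega_1=\alpha_v\omega_2$, where $\omega_1,\omega_2$ are local Néron differentials. Then $\alpha_v$ is integral and divides $N$. Faltings' isogeny formula [F, Lemma 5] reads
$$h_F(E_1)-h_F(E_2)=\tfrac12\log N-\delta,\qquad \delta=-\sum_{v\nmid\infty}\frac{[K_v:\mathbb Q_v]}{[K:\mathbb Q]}\log|\alpha_v|_v\ge0 .$$
By [S, Proposition 1.1], $12h_F(E_i)$ equals the finite part of $h_i$ minus $\langle W(\tau_i)\rangle$, up to a normalizing constant. Hence
$$h_1-h_2=6\log N-12\delta+\langle G(\tau_1)-G(\tau_2)\rangle.\tag{1}$$
The comparison with the Faltings height is also the starting point of [P].

**Tate curves** [T]. Up to sign, an isogeny $\mathbb G_m/t_2^{\mathbb Z}\to\mathbb G_m/t_1^{\mathbb Z}$ is induced by $z\mapsto z^a$, where $t_2^a=t_1^b$ with positive integers $a,b$. Its degree is $ab$. The form $dz/z$ is a Néron differential, and $|j_i|=|t_i|^{-1}$. So at a multiplicative place $v$ there are positive integers $a,b$ with
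$$ab=N,\qquad|j_2|_v^a=|j_1|_v^b,\qquad|\alpha_v|_v=|a|_v.\tag{2}$$

**Modular curves.** Cyclic $N$-isogenies $E_2\to E_1$ are parametrized by the smooth, geometrically connected curve $Y_0(N)/\mathbb Q$, with $j_2=j(\tau)$ and $j_1=j(N\tau)$. Both functions have degree $\psi(N)$ on $X_0(N)$. The polynomial $\Phi_N$ is symmetric and irreducible, and
$$\Phi_N(X,j(\tau))=\prod_{\gamma\in\mathcal C_N}(X-j(\gamma\tau)).$$
Here $\mathcal C_N$ consists of the $\psi(N)$ maps $\gamma\tau=(a\tau+b)/d$ with $ad=N$, $0\le b<d$ and $\gcd(a,b,d)=1$.

## 3. Analytic estimates

Put $R=1/200$. Every reduced $\tau$ has $|q|<R$. The $n$-th coefficients of $A$ and $B$ have absolute value at most $240n^4$ and $2n^6$ respectively, the latter by Deligne's bound. The displayed expansions therefore give, for $|q|\le R$,
$$\begin{aligned}|A|&\le2.26,&|A'-240|&\le23,&|A''|&\le4600,\\ |B|&\le0.0057,&|B'-1|&\le0.26,&|B''|&\le57.\end{aligned}\tag{3}$$
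In particular $M<12$ on this disc, and $0.74|q|\le|B(q)|\le1.14|q|$, the upper bound by Schwarz's lemma. For $|z|\le R^2$ we also have
$$|A(z)-1|\le0.0061,\qquad|A'(z)|\le241,\qquad\big|3\log|A(z)|\big|\le0.02.\tag{4}$$

By (3), $A$ and $B$ increase on $[-R,R]$, and hence so does $A^3+B$. The terms beyond $q^5$ contribute less than $10^{-8}$ to either series, and we find these rounded values:

| $q$ | $A(q)$ | $A(q)^3$ | $-B(q)$ |
|---|---|---|---|
| $-0.0036250$ | $0.158067$ | $0.003949$ | $0.0039526$ |
| $-0.0036247$ | $0.158134$ | $0.003954$ | $0.0039523$ |

So $q_0$ exists, is unique, and lies between these two points. Put $\mu=A(q_0)^3=-B(q_0)$. Then $0.0039522<\mu<0.0039527$, and
$$5.53335<-\log\mu<5.53349,\qquad 0.00944<3\log A(q_0^2)<0.00945 .$$
Also $3\log A(q_0^3)>-0.0001$, and $q_0^3\le q_0^N\le q_0^2$ for $N\geq 2$. This proves the numerical assertions of Theorem 1(a).

**Lemma 6.** If $|q|\le R$ and $w=q-q_0$, then
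$$M(\tau)^2/\mu^2\ge1+300|\operatorname{Re}w|+10^4|w|^2 .$$

*Proof.* Let $f$ be a real power series satisfying $|f|\le m_0$, $\operatorname{Re}f'\ge m_1>0$ and $|f''|\le m_2$ on the disc. For $q=x+iv$, integration along the vertical segment gives $|\operatorname{Im}f(q)|\ge m_1|v|$. Taylor's formula gives $|\operatorname{Re}f(q)-f(x)|\le m_2v^2/2$. Therefore
$$|f(q)|^2\ge f(x)^2+(m_1^2-m_0m_2)v^2 .$$
By (3), the coefficient of $v^2$ may be taken to be $36000$ for $A$ and $0.22$ for $B$. Write $w=u+iv$.

If $u\le0$, then $|B(x)|\ge\mu+0.74|u|$. Hence
$$|B(q)|^2\ge\mu^2+1.48\mu|u|+0.22|w|^2.$$
The claim follows because $\mu<0.004$.

If $u\ge0$, then $A(x)\ge A(q_0)+217u$. Since $0<A(q_0)<1$, we get
$$|A(q)/A(q_0)|^2\ge1+434u+36000|w|^2.$$
The claim follows because $M^2/\mu^2\ge|A(q)/A(q_0)|^6$. ∎

**Lemma 7.** For reduced $\tau$,
$$6\log y+\log\mu\le G(\tau)\le6\log\max(y,1.69)+0.02.\tag{5}$$
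For all $\tau$,
$$G\ge-6.4,\qquad W\le-6.14,\qquad G+W\le-2.9.\tag{6}$$

*Proof.* The lower bound in (5) follows from Lemma 6.

For the upper bound, note that $G\le3\log g(y)$, where $g(y)=y^2A(e^{-2\pi y})$. If $y\ge1.69$, then $e^{-2\pi y}<R^2$ and (4) applies. The function $g$ is convex on $[\sqrt3/2,\infty)$, because each $y^2e^{-2\pi ny}$ is. Also $g(\sqrt3/2)\le\frac34\cdot2.26<g(1.69)$. So $g(y)\le g(1.69)$ on $[\sqrt3/2,1.69]$, which proves (5).

For (6) we may take $\tau$ reduced. The first bound follows from (5). Next,
$$W\le6\log y-2\pi y+0.132\le6\log(3/\pi)-6+0.132<-6.14 .$$
If $y\le1.69$, then $G\le3.17$, so $G+W<-2.9$. Otherwise $G+W\le12\log y-2\pi y+0.152<-4$. ∎

**Lemma 8.** If $|q|\le R$, then $G(N\tau)-G(\tau)\le6\log N+c_N$, with equality at $q=q_0$.

*Proof.* By (3) and (4), $M(N\tau)=|A(q^N)|^3$. This gives the equality at $q_0$.

On $|z|\le R^2$ we have $|(\log A)'|\le243$ and $|(\log A)''|\le64000$. On $|q|\le R$, the first two derivatives of $q^N$ are bounded by $0.01$ and $2$. So $f(q)=\log A(q^N)$ satisfies $|f'|\le2.5$ and $|f''|\le500$.

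Put $w=q-q_0$, so that $|w|\le0.01$. Since $f'(q_0)$ is real,
$$6\operatorname{Re}\big(f(q)-f(q_0)\big)\le s:=15|\operatorname{Re}w|+1500|w|^2\le0.3 .$$
By Lemma 6,
$$|A(q^N)/A(q_0^N)|^6\le e^s\le1+2s\le M(\tau)^2/\mu^2 .$$
Thus $M(N\tau)/M(\tau)\le A(q_0^N)^3/\mu=e^{c_N}$. ∎

## 4. Proof of Theorem 1

### The upper bound in (a)

By (1) and symmetry, it suffices to prove
$$G(\tau_1)-G(\tau_2)\le6\log N+c_N$$
at each embedding. Write $\tau_1=(a\tau_2+b)/(c\tau_2+d)$ with integers satisfying $ad-bc=N$. Then $y_1=Ny_2/|c\tau_2+d|^2$.

Suppose first that $y_1\le0.98Ny_2$. Since $0.98Ny_2>1.69$, (5) gives
$$G(\tau_1)-G(\tau_2)\le6\log(0.98N)+0.02-\log\mu<6\log N+5.44 ,$$
which is enough.

Suppose now that $y_1>0.98Ny_2$. Then $|c\tau_2+d|<2$, so $\gcd(c,d)=1$. Choose $\gamma\in SL_2(\mathbb Z)$ with bottom row $(c,d)$, and put $\tau=\gamma\tau_2$. The matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\gamma^{-1}$ has bottom row $(0,1)$ and determinant $N$. Hence $\tau_1\equiv N\tau\pmod{\mathbb Z}$. Moreover
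$$\operatorname{Im}\tau=\frac{y_1}N>0.848>\frac{\log200}{2\pi}.$$
So Lemma 8 applies and gives the bound.

### Sharpness in (a)

We use the following case of a theorem of Moret-Bailly [MB, Théorème 1.3].

> Let $X/\mathbb Q$ be a smooth geometrically connected variety and $S$ a finite set of places of $\mathbb Q$. For $v\in S$, let $\Omega_v\subset X(\mathbb Q_v)$ be nonempty and open. Then there are a number field $K$ in which every $v\in S$ splits completely, and a point of $X(K)$ whose image under every embedding $K\to\mathbb Q_v$, $v\in S$, lies in $\Omega_v$.

Take $X=Y_0(N)$ and $S=\{\infty\}\cup\{p:p\mid N\}$. Fix $\varepsilon>0$.

Let $\Omega_\infty$ be the open set of real points at which
$$G(N\tau)-G(\tau)>6\log N+c_N-\varepsilon.$$
Complex conjugation acts by $\tau\mapsto-\bar\tau$, so the point with $q=q_0$ is real. By Lemma 8 it lies in $\Omega_\infty$.

For $p\mid N$, let $\Omega_p$ be the open set of $\mathbb Q_p$-points with $|j_2|_p=|j_1|_p^N>1$. It contains the point given by the natural cyclic isogeny $\mathbb G_m/p^{N\mathbb Z}\to\mathbb G_m/p^{\mathbb Z}$.

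Take the point supplied by the theorem, and enlarge its field as in §2. At each $v\mid N$ the reduction is multiplicative, and (2) gives $b=Na$ and $ab=N$. So $a=1$ and $\alpha_v$ is a unit. At the other finite places $\alpha_v$ is a unit because it divides $N$. Hence $\delta=0$, and (1) yields
$$h_1-h_2>12\log N+c_N-\varepsilon .$$
This proves (a).

*Example.* The curve $Y_0(2)$ is parametrized by $j_1=(t+16)^3/t$ and $j_2=(t+256)^3/t^2$. At $t=-4096\cdot18/245$ we get
$$j_1=\frac{4363^3}{18\cdot245^2},\qquad j_2=-\frac{43^3}{18^2\cdot245}.$$
For this rational pair, $h_1-h_2=3\log(4363/43)=12\log2+5.541\ldots$, within $0.002$ of the bound.

### Proof of (b)

Define $\Psi(t)=6\log(1+t)-10.8$ for $t\ge5$, and $\Psi(t)=\Psi(5)+t-5$ for $t\le5$. This function is increasing and concave, $\Psi(t)-t$ is nonincreasing, and $\Psi(9.31)>3.19$.

We claim that $G\le\Psi(L)$. Take $\tau$ reduced.

* If $L\le9.31$, then $\Psi(L)\ge L-6.12\ge L+W=G$, by (6).
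* If $L>9.31$ and $y\le1.69$, then $G\le3.17<\Psi(L)$, by (5).
* If $L>9.31$ and $y>1.69$, then $|j|\ge e^{-0.02}/(1.14|q|)$, so $2\pi y\le1+L$. By (5), $G\le6\log(1+L)-6\log2\pi+0.02<\Psi(L)$.

Jensen's inequality now gives $\langle G(\tau_1)\rangle\le\Psi(\langle L(\tau_1)\rangle)\le\Psi(h_1)$. If $h_1\ge5$, then (1) and (6) give
$$h_1-h_2\le6\log N+6\log(1+h_1)-4.4 .$$
If $h_1\le5$, then (b) follows from $h_1\le6\log(1+h_1)$ and $6\log N>4.15$. ∎

## 5. Proof of Theorem 2

The idea is that when $h_2$ is small, few conjugates of $E_1$ can lie high in the cusp, however large $N$ is. We show this with an auxiliary polynomial. The use of small auxiliary sections to control Galois orbits is familiar from the equidistribution of small points (Szpiro–Ullmo–Zhang). What we need here is uniformity in $N$.

### Step 0. Reductions

By duality, assume $h_2\le h_1$. If $\log N\le200(1+h_2)$, then Theorem 1(a) gives $1+h_1\le2407(1+h_2)$. Since $6\log2407<47$, Theorem 1(b) gives the result.

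So assume $\log N>200(1+h_2)$. Put $D=\psi(N)$. Since the pair is not among the excluded ones,
$$[\mathbb Q(j_1,j_2):\mathbb Q]\ge D^2(2+\log N).\tag{7}$$
Set
$$k=D\lceil\log N\rceil,\qquad\ell=\langle\log\max(y_1,1.69)\rangle,\qquad\beta=26+2h_2+12\ell .$$
Then $k\ge200D$. Theorem 1(a) gives $h_1\le13\log N$, so $Dh_1\le13k$.

Fix $T\ge1$ and put $\eta=\sqrt{\pi\beta T}$. Let $\Theta(T)$ be the proportion of embeddings at which $y_1\ge1+T$. We shall prove
$$\Theta(T)\le2\beta/\eta.\tag{8}$$

### Step 1. Auxiliary functions

Consider $F\in\mathbb Z[X_1,X_2]$ with $\deg_{X_1}F<D$, $\deg_{X_2}F<k$, and coefficients of absolute value at most $e^{k\beta}$. For $\gamma\tau=(a\tau+b)/d$ in $\mathcal C_N$, put
$$f_\gamma(\tau)=F\big(j(\tau),j(\gamma\tau)\big)\,\Delta(\tau)^D\,\big((a/d)^6\Delta(\gamma\tau)\big)^{2k}.$$
This function is holomorphic, depends linearly on $F$, and is $O(e^{-2\pi y})$ as $y\to\infty$. Note that
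$$|(a/d)^6\Delta(\gamma\tau)|=y^{-6}e^{W(\gamma\tau)}.\tag{9}$$
On the line $y=1$ we have $M(\tau)<12$. Since $L+2W=G+W\le-2.9$, on this line
$$|f_\gamma(\tau)|\le kD\,e^{k\beta}\,12^De^{-2.9k}\le H:=e^{k(\beta-2)} .$$

We have $f_\gamma(\tau+1)=f_{\gamma'}(\tau)$, where $\gamma\mapsto\gamma'$ is the permutation of $\mathcal C_N$ replacing $b$ by $a+b\bmod d$. Choose one $\gamma$ in each cycle, and let $w_\gamma$ be the length of that cycle. Then $\sum w_\gamma=D$. Each chosen $f_\gamma$ has period $w_\gamma$, so
$$f_\gamma(\tau)=\sum_{n\ge w_\gamma}c_{\gamma,n}\,e^{2\pi in(\tau-i)/w_\gamma},\qquad|c_{\gamma,n}|\le H .$$

### Step 2. Choice of $F$

Put $\nu=\lfloor k\beta/(2\eta)\rfloor$ and $J=\lfloor e^{k\eta}\rfloor$. For the chosen $\gamma$, consider the coefficients $c_{\gamma,n}$ with $w_\gamma\le n<(\nu+1)w_\gamma$. There are $\nu D$ of them in all.

Their real and imaginary parts define a point of $[-H,H]^{2\nu D}$. Divide this cube into $J^{2\nu D}\le e^{k^2D\beta}$ equal cubes. More than $e^{k^2D\beta}$ of our polynomials have all their coefficients in $[0,e^{k\beta}]$, so two of them give points in the same small cube. Their difference is a nonzero $F$ as in Step 1, with
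$$|c_{\gamma,n}|\le2\sqrt2\,H/J\le6He^{-k\eta}\qquad\big(w_\gamma\le n<(\nu+1)w_\gamma\big).$$

We have $2\pi(\nu+1)T\ge\pi Tk\beta/\eta=k\eta$. Hence, for $y\ge1+T$,
$$|f_\gamma(\tau)|\le\frac{6He^{-k\eta}+He^{-2\pi(\nu+1)T}}{1-e^{-2\pi T/w_\gamma}}\le7(1+D)He^{-k\eta}\le e^{k(\beta-\eta)}.\tag{10}$$
By translation, the final bound holds for every $\gamma\in\mathcal C_N$.

### Step 3. Nonvanishing

Since $\deg_{X_1}F<D$, the polynomial $\Phi_N$ does not divide $F$. So $F$ defines a nonzero function on $X_0(N)$. The number of its poles, and hence of its zeros, is at most
$$D(D-1)+D(k-1)<D^2(2+\log N).$$
If $F$ vanished at $(j_1,j_2)$, it would vanish at every conjugate pair, contradicting (7). Thus $\xi=F(j_1,j_2)\ne0$.

### Step 4. The product formula

At each embedding put $Z=\log|\xi|-DL(\tau_1)-kL(\tau_2)$. At each finite place,
$$|\xi|_v\le\max(1,|j_1|_v)^D\max(1,|j_2|_v)^k.$$
The product formula therefore gives
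$$0\le Dh_1+kh_2+\langle Z\rangle.\tag{11}$$

At every embedding, $Z\le k\beta+\log(kD)\le k(\beta+1)$.

At an embedding with $y_1\ge1+T$, choose $\gamma\in\mathcal C_N$ with $j(\gamma\tau_1)=j(\tau_2)$. By (9),
$$Z=\log|f_\gamma(\tau_1)|-D\log M(\tau_1)-2kG(\tau_2)+kL(\tau_2)+12k\log y_1 .$$
Here $-D\log M(\tau_1)\le5.6D\le0.2k$ by Lemma 6, and $-2G(\tau_2)\le12.8$ by (6). With (10), this gives
$$Z\le k\big(\beta-\eta+13+L(\tau_2)+12\log y_1\big).$$

Averaging the two estimates, we obtain
$$\langle Z\rangle\le k\big(\beta+13+h_2+12\ell-\eta\Theta(T)\big).$$
Inserting this in (11) gives $\eta\Theta(T)\le\beta+26+2h_2+12\ell=2\beta$, which is (8).

### Step 5. Conclusion

Put $T_0=4\beta/\pi>1$. Then (8) says that $\Theta(T)\le\sqrt{T_0/T}$ for all $T\ge1$. Hence
$$\ell\le\log(1+T_0)+\int_{T_0}^\infty\frac{\Theta(T)}{1+T}\,dT\le\log(1+T_0)+2\le2+\log(35+3h_2+16\ell).$$

Let $z=\ell-\log(1+h_2)$. If $z\ge0$, then $35+3h_2+16\ell\le(1+h_2)(35+16z)$, so
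$$z-\log(35+16z)\le2 .$$
The left side increases for $z\ge0$. It exceeds $2$ at $z=7$, because $147<e^5$. Thus $z<7$ in all cases. By (1), (5) and (6),
$$h_1-h_2\le6\log N+6\ell+6.42<6\log N+6\log(1+h_2)+49.\qquad∎$$

## 6. Proofs of Theorem 3 and Corollary 4

The following lattice count plays the role of the Farey dissections in [C] and [BGP].

**Lemma 9.** Let $\tau$ be reduced and $\Lambda=\mathbb Z+\mathbb Z\tau$. Let $\Lambda_1,\dots,\Lambda_m$ be distinct sublattices with cyclic quotient of order $N$, and let $z_1,\dots,z_m$ be their reduced parameters. Then
$$\frac1m\sum_{i=1}^mG(z_i)-G(\tau)\le6\log\frac{\psi(N)}m+19.3 .$$

*Proof.* Put $\kappa=2\pi/\sqrt3$. Let $r$ be the number of pairs $\pm\omega$ of primitive vectors of $\Lambda$ with $|\omega|^2\le X$. We claim that $r\le\kappa X$. If $r=1$, this holds because $X\ge1$. If $r\ge2$, two of the corresponding lines meet at an angle at most $\pi/r$. The parallelogram spanned by the two vectors then gives $\sqrt3/2\le y\le X\pi/r$, proving the claim.

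Complete a primitive vector $\omega$ to a basis $(\omega,\omega')$ of $\Lambda$. The sublattices with cyclic quotient of order $N$ are
$$\mathbb Z\,a\omega+\mathbb Z\big(b\omega+(N/a)\omega'\big),\qquad a\mid N,\quad0\le b<a,\quad\gcd(a,b,N/a)=1 .$$
For a given $a$ there are $a\rho_a$ of them, where $\rho_a=\prod_{p\mid\gcd(a,N/a)}(1-1/p)$. Thus $\sum_{a\mid N}a\rho_a=\psi(N)$, and $\rho_a=\rho_{N/a}$.

Write a shortest nonzero vector of $\Lambda_i$ as $a\omega$, with $\omega$ primitive in $\Lambda$ and $a>0$. It generates $\Lambda_i\cap\mathbb Z\omega$, and $\operatorname{Im}z_i=Ny/(a^2|\omega|^2)$. So for $t>0$,
$$\#\{i:\operatorname{Im}z_i\ge ty\}\le\sum_{a\mid N}a\rho_a\,\frac{\kappa N}{a^2t}=\frac{\kappa\psi(N)}t .$$

Order the $z_i$ by decreasing imaginary part. Then $\operatorname{Im}z_i\le\kappa\psi(N)y/i$. This upper bound is at least $\pi>1.69$, so (5) gives
$$G(z_i)-G(\tau)\le6\log\frac{\kappa\psi(N)}i+0.02-\log\mu .$$
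Now average over $i$, using $\log m!\ge m\log m-m$ and $6\log\kappa+6.02-\log\mu<19.3$. ∎

**Proof of Theorem 3.** Fix an embedding of $\mathbb Q(j_2)$. Its $m$ extensions to $\mathbb Q(j_1,j_2)$ give $m$ distinct values of $j_1$. These are the invariants of $m$ distinct sublattices of $\mathbb Z+\mathbb Z\tau_2$ with cyclic quotient of order $N$. Apply Lemma 9, average over the embeddings of $\mathbb Q(j_2)$, and use (1). ∎

**Proof of Corollary 4.** Autissier [A, §2] proves
$$\prod_{\gamma\in\mathcal C_N}|\Delta(\gamma\tau)|=|\Delta(\tau)|^{\psi(N)},\qquad\sum_{\gamma\in\mathcal C_N}\log\frac da=\psi(N)(\log N-2\lambda_N).$$
Hence $\sum_\gamma W(\gamma\tau)=\psi(N)\big(W(\tau)-6\log N+12\lambda_N\big)$. Combining this with Lemma 9 for $m=\psi(N)$ gives, for reduced $\tau$,
$$\sum_\gamma L(\gamma\tau)\le\psi(N)\big(L(\tau)+6\log N-12\lambda_N+19.3\big).$$
So for $|X|=|j(\tau)|=1$,
$$\log|\Phi_N(X,j(\tau))|\le\psi(N)\big(6\log N-12\lambda_N+19.3+\log2\big).$$
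Each coefficient of $\Phi_N$ is bounded by the maximum of $|\Phi_N|$ on the unit torus, and $19.3+\log2<20$. ∎

## 7. Proof of Proposition 5

The function $U=\Delta(\tau)/\Delta(p\tau)$ on $X_0(p)$ is defined over $\mathbb Q$ and has degree $p-1$. Its zeros and poles lie at the cusps. Put $n=200^{p-1}$, and consider the infinitely many points at which $U=p^{12}n\zeta$ for some root of unity $\zeta$.

**Finite places.** Over $\mathbb C$ the isogeny is $z\mapsto pz$. So $p^{-12}U$ is the discriminant of $(E_2,\varphi^*\omega)$ divided by that of $(E_1,\omega)$, for any nonzero invariant differential $\omega$. At each finite place, therefore,
$$1\ge|n|_v=|\alpha_v|_v^{-12}\,\frac{\max(1,|j_1|_v)}{\max(1,|j_2|_v)} .$$
At a place of good reduction this forces $|\alpha_v|_v=1$. At a multiplicative place it excludes $(a,b)=(p,1)$ in (2). Then $a=1$, so $|\alpha_v|_v=1$ and $|j_1|_v^{p-1}=|n|_v^{-1}$. Thus $\delta=0$, and the finite part of $h_1$ is at most $\log200$.

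**Infinite places.** For $|q|\le R$, the function $1/U=B(q^p)/B(q)$ satisfies
$$\tfrac12|q|^{p-1}\le|1/U|\le2|q|^{p-1}.$$
By Rouché's theorem, it takes each value of modulus $p^{-12}R^{p-1}$ exactly $p-1$ times in $|q|<R$. This disc embeds in $X_0(p)$, because $y>1/p$ on it. Since $U$ has degree $p-1$, every conjugate of our point lies in the disc.

At such a conjugate, $|q|\ge R(2p^{12})^{-1/(p-1)}\ge2^{-13}R$. Hence (3) and (4) give
$$L(p\tau)\le14.4p+0.4,\qquad G(p\tau)-G(\tau)\ge6\log p-0.02-\log12 .$$
Therefore $h_1\le14.4p+0.4+\log200\le18p$, and (1) gives $h_1-h_2\ge12\log p-3$. ∎

## References

[A] P. Autissier, *Hauteur des correspondances de Hecke*, Bull. Soc. Math. France 131 (2003).

[BGP] F. Breuer, D. Gijón Gómez, F. Pazuki, *Explicit bounds on the coefficients of modular polynomials and the size of $X_0(N)$*, Proc. London Math. Soc. (2025).

[BP] F. Breuer, F. Pazuki, *Explicit bounds on the coefficients of modular polynomials for the elliptic $j$-invariant*, Proc. Amer. Math. Soc. Ser. B (2024).

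[BS] R. Bröker, A. Sutherland, *An explicit height bound for the classical modular polynomial*, Ramanujan J. 22 (2010).

[C] P. Cohen, *On the coefficients of the transformation polynomials for the elliptic modular function*, Math. Proc. Cambridge Philos. Soc. 95 (1984).

[F] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

[MB] L. Moret-Bailly, *Groupes de Picard et problèmes de Skolem II*, Ann. Sci. École Norm. Sup. 22 (1989).

[P] F. Pazuki, *Modular invariants and isogenies*, Int. J. Number Theory 15 (2019).

[S] J. Silverman, *Heights and elliptic curves*, in Arithmetic Geometry, Springer (1986).

[T] J. Tate, *A review of non-Archimedean elliptic functions*, in Elliptic Curves, Modular Forms and Fermat's Last Theorem, International Press (1995).
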